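\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\LO}{\mathsf{LO}}
\newcommand{\emb}{\trianglelefteq^{\cL}}
\newcommand{\bi}{\bowtie^{\cL}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[]{Incompleteness of piecewise convex biembeddability of countable orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An order $X$ is $\cL$-convex embeddable in an order $Y$ if it can be cut into intervals, indexed by a member of the class $\cL$, that are carried in order onto intervals of $Y$. We show that when this is a quasi-order on the countable linear orders, the associated equivalence relation is never complete analytic. This answers a question of Iannella, Marcone, Motto Ros, and Weinstein. In contrast, every Borel equivalence relation reduces to an analytic relation of this form.
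\end{abstract}

\maketitle

\section{Introduction}

Let $\cL$ be a nonempty class of countable linear orders that is closed downward under embeddability. An embedding $f: X \rightarrow Y$ is an \emph{$\cL$-embedding} if $X$ has a partition into intervals, indexed by a member of $\cL$, each of which is mapped by $f$ onto an interval of $Y$. We write $X \emb Y$ if there is such an $f$, and $X \bi Y$ if both $X \emb Y$ and $Y \emb X$. Taking $\cL = \{1\}$ gives convex embeddability, and taking $\cL$ to be the class $\Lin$ of all countable orders gives ordinary embeddability. The purpose of this paper is to decide whether any of the relations $\bi$ is complete for analytic equivalence relations.

These relations were introduced by Iannella, Marcone, Motto Ros, and Weinstein \cite{IMMW2}, following their work on arcs and knots \cite{IMMW1}. They proved that $\emb$ is transitive exactly when $\cL$ has a closure property they call ccs. Say that $\cL$ is \emph{intermediate} if it is ccs and different from $\{1\}$ and $\Lin$. The finite orders, the well-orders, and the scattered orders are examples.

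Neither extreme gives a complete relation. For $\Lin$ this follows from Laver's theorem \cite{Laver}, and for $\{1\}$ it follows from the Baire measurable reduction to isomorphism found in \cite{IMMW1}. Neither argument applies in between. It is shown in \cite{IMMW2} that if $\cL$ is intermediate, then both isomorphism of countable orders and $E_1$ are Borel reducible to $\bi$, so that $\bi$ has no Baire measurable reduction to isomorphism. The authors leave open whether $\bi$ is complete for some intermediate $\cL$. There is reason to think it might be. Embeddability of colored countable orders is complete, by a theorem of Marcone and Rosendal \cite{MR}, and for intermediate $\cL$ colors can be coded at no cost \cite{IMMW2}.

The answer is negative.

\begin{introthm}
There is an analytic equivalence relation $E$ such that the following holds for every intermediate class $\cL$. If $\cL$ is Borel, there is no Baire measurable reduction of $E$ to $\bi$. If $\cL$ is not Borel, then $\bi$ is not analytic. In either case $\bi$ is not a complete analytic equivalence relation.
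\end{introthm}

It follows that $\emb$ is never a complete analytic quasi-order. We will also show that every Borel equivalence relation reduces to $\bi$ for some Borel intermediate $\cL$. Thus no Borel relation, and in particular none of the usual turbulent or $K_\sigma$ benchmarks, could play the role of $E$.

One step of our proof adapts the method of Ervin and Gu \cite{EG}. To classify the countable orders containing two disjoint convex copies of themselves, they condense the intervals that are maximal with respect to containing no convex copy of the order. These intervals are defined without reference to any particular copy, and yet every copy has to respect them. We use a one-sided form of this idea. Given an interval $I$ and a starting point in a second order, we take the longest segment from that point in which no copy of $I$ is completed. Such segments tell us something about an embedding that we are unable to compute. They let us glue local isomorphisms together in Lemma \ref{tails}. Similar segments let us stay below an unknown embedding in Lemma \ref{resolved}.

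Our main tool is Theorem \ref{amalg}. It says roughly that if $X \emb Y \emb Z$, and each of the two embeddings can be found by adding a Cohen real, then an embedding of $X$ in $Z$ can be found without adding anything. The two Cohen reals need not be mutually generic. The relation $E$ is built to violate this principle.

\section{Preliminaries}

\subsection{Orders}
All orders are linear and countable. Products are lexicographic, as in \cite{EG}, so that $KX$ is the sum of $K$-many copies of $X$. We write $K \preceq K'$ if $K$ embeds in $K'$. An \emph{interval} is a convex subset, and a \emph{closed interval} is one of the form $[a, a']$. A \emph{condensation} is an equivalence relation whose classes are intervals. For a subset $I$ of an order, $I_{\geq a}$ denotes $\{x \in I : x \geq a\}$.

A \emph{cut} of $X$ is an initial segment of $X$. We allow the cuts $\emptyset$ and $X$. A cut $t$ is \emph{inside} $[a, a']$ if $a \in t$ and $a' \notin t$. The cuts form a compact subspace of $2^X$. A scattered order has only countably many cuts.

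Given an embedding $f$, put $x \sim_f x'$ if $f$ maps the closed interval with endpoints $x, x'$ onto an interval. This is a condensation, and we call its quotient the \emph{index} $\ind(f)$. Then $f$ is an $\cL$-embedding if and only if $\ind(f) \in \cL$.

The ccs property of \cite{IMMW2} can be stated as follows: if two condensations of an order have their quotients in $\cL$, then so does their common refinement. An intermediate class contains $2$, and all of its members are scattered. Write $K' \lesssim K$ if $K'$ embeds in an order obtained from $K$ by replacing finitely many points with finite orders. This relation is transitive. By refining with two-piece partitions, we see that an intermediate class is closed downward under $\lesssim$. So is any $\preceq$-downward closed class that is closed under finite sums.

Laver \cite{Laver} proved that $\preceq$ well-quasi-orders $\Lin$, and that the scattered orders below any fixed countable Hausdorff rank fall into countably many biembeddability classes; see also \cite[Ch. 10]{Rosenstein}. Call an order $K$ \emph{recurrent} if it has no greatest element and each of its closed intervals embeds in each of its nonempty final segments. Every nonempty order without a greatest element has a recurrent final segment. For if we write it as $K_0 + K_1 + \ldots$ with nonempty summands, then by Laver's theorem all but finitely many $K_n$ embed in infinitely many later ones. If $K$ is recurrent and $\cI$ is the class of orders that embed in closed intervals of $K$, then every $\N$-sum of members of $\cI$ embeds in every nonempty final segment of $K$. In particular $\cI$ is closed under finite sums.

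We will need to keep track of the two factors of a composite embedding separately. A \emph{marked embedding} of $I$ is an embedding $e$ of $I$ together with two condensations $P_1, P_2$ of $I$, such that $e$ maps each class of their common refinement onto an interval. Its \emph{type} is the pair $(I/P_1, I/P_2)$. Types are added and compared coordinatewise. If both coordinates belong to a ccs class $\cL$, then $e$ is an $\cL$-embedding. Marked embeddings with consecutive domains and consecutive targets can be concatenated, and their types add. When two domains share an endpoint, we first delete it from the left one.

\subsection{Definability}
We write $\LO$ for the Polish space of orders on $\N$, and regard $\Lin$ as a standard Borel space in the usual way. An equivalence relation is \emph{complete analytic} if it is analytic and every analytic equivalence relation is Borel reducible to it. Our reference for classical descriptive set theory is \cite{Kechris}.

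Fix a real $w$. We write $\mathcal{O}^w$ for its hyperjump and $\mathrm{HYP}(w)$ for the set of reals hyperarithmetic in $w$. We will use the following results. The first two can be found in \cite{Sacks}.

\begin{itemize}
\item[(E1)] The $\Pi^1_1(w)$ relations are closed under existential quantification over $\mathrm{HYP}(w)$, uniformly in $w$. A $\Pi^1_1(w)$ relation on $\N$ can be uniformized by a $\Pi^1_1(w)$ partial function. If $P$ is $\Pi^1_1(w)$ and for every $n$ there is $r \in \mathrm{HYP}(w)$ with $P(n, r)$, then there is a sequence of such witnesses in $\mathrm{HYP}(w)$.

\item[(E2)] Every nonempty $\Sigma^1_1(w)$ set of reals has a member computable from $\mathcal{O}^w$. Every countable $\Sigma^1_1(w)$ set is contained in $\mathrm{HYP}(w)$.

\item[(E3)] There is a largest meager $\Pi^1_1(w)$ subset of Baire space \cite{Kechris75}. Every nonmeager $\Pi^1_1(w)$ set has a member in $\mathrm{HYP}(w)$ \cite{Hinman, Thomason}.

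\item[(E4)] Suppose $w$ computes $\mathcal{O}^X$. For orders $I$ computable from $X$ and $J$ computable from $w$, the relation $I \cong J$ is $\Delta^1_1(w)$ in the indices, and when it holds there is an isomorphism in $\mathrm{HYP}(w)$. This follows from Nadel's bound $\omega_1^X + 1$ on the Scott rank of $I$ \cite{Nadel}, since $\omega_1^X < \omega_1^w$.
\end{itemize}

We call a real \emph{$w$-generic} if it lies outside the largest meager $\Pi^1_1(w)$ set. The $w$-generic reals form a comeager $\Sigma^1_1(w)$ set, and any $\Pi^1_1(w)$ set containing one of them has a member in $\mathrm{HYP}(w)$.

\section{Examples}

In this section we determine when $\bi$ is analytic, show that these relations can have high complexity, and define $E$.

\subsection{The class of a shuffle}
The class $\cL$ can be read off from a single $\bi$-class. The following varies an observation about $\Q$ in \cite{IMMW2}, using the order $\N + \Q\Z$ from \cite{EG}.

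\begin{prop}\label{borel}
Suppose that $\cL$ is intermediate. Then $\bi$ is analytic if and only if $\cL$ is Borel. In this case there is a real $p$ such that every downward closed subclass of $\cL$ is $\Delta^1_1(p)$.
\end{prop}

\begin{proof}
If $\cL$ is Borel, then $\bi$ is clearly analytic. For the converse, let $X_K = K(\N + \Q\Z)$ for nonempty $K$. We claim that $X_K \bi \Q\Z$ if and only if $K \in \cL$.

Certainly $X_K$ contains a convex copy of $\Q\Z$. If $K \in \cL$ then $X_K \emb \Q\Z$, because $\N + \Q\Z$ has a convex copy in $\Q\Z$ and $K\Q\Z \cong \Q\Z$. Now let $f: X_K \rightarrow \Q\Z$ be any embedding. The first point of a summand $\N + \Q\Z$ has no predecessor in $X_K$, whereas in an interval of $\Q\Z$ only the least point can lack a predecessor. Hence each $\sim_f$-class contains at most one of these first points, and $K \preceq \ind(f)$. The claim follows.

So if $\bi$ is analytic, then $\cL$ is an analytic set of scattered orders. By boundedness their Hausdorff ranks have a countable bound, so $\cL$ contains only countably many orders up to biembeddability. A downward closed subclass of $\cL$ is therefore a countable union of sets $\{K : K \preceq K_0\}$, and is analytic. By well-quasi-ordering it is defined in $\Lin$ by forbidding finitely many suborders, so it is also coanalytic. Thus it is Borel. Such a subclass is determined by its finitely many minimal non-members in $\cL$, so there are only countably many of them, and one real $p$ codes them all.
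\end{proof}

\subsection{Borel relations}
For a countable ordinal $\alpha \geq 1$, the class of well-orders of type less than $\omega^\alpha$ is Borel. It is intermediate, since $\omega^\alpha$ is closed under natural sums. The next proof adapts Rosendal's construction of a cofinal family of Borel quasi-orders \cite{Rosendal}.

\begin{prop}\label{cofinal}
Every Borel quasi-order is Borel reducible to $\emb$ for some Borel intermediate $\cL$. Hence every Borel equivalence relation is Borel reducible to $\bi$ for some such $\cL$.
\end{prop}

\begin{proof}
Let $R$ be a Borel quasi-order. By the theorem of Louveau and Rosendal \cite{LR}, there is a Borel assignment of sets $T_x(s) \subseteq 2^{|s|}$, for $s \in \N^{<\N}$, with the following property: $x \mathrel{R} y$ if and only if some map $\varphi$ on $\N^{<\N}$ preserving length and extension satisfies $T_x(s) \subseteq T_y(\varphi(s))$ for all $s$. For $|s| = |t|$, put $(x, s) \leq_\alpha (y, t)$ if $T_x(s) \subseteq T_y(t)$, and for all $\beta < \alpha$ and all $n$ there is $m$ with $(x, s^\frown n) \leq_\beta (y, t^\frown m)$. Then $x \mathrel{R} y$ if and only if $(x, \emptyset) \leq_\alpha (y, \emptyset)$ for all countable $\alpha$. Since $R$ is Borel, by boundedness a single $\alpha_0$ suffices.

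Define a colored well-order $W_\alpha(x, s)$ as an $\N$-sum in which each of the following summands appears infinitely often: a point with a dummy color, a point with color $u$ for each $u \in T_x(s)$, and $W_\beta(x, s^\frown n)$ for each $\beta < \alpha$ and $n \in \N$. Its type is at most $\omega^{\alpha + 1}$. By induction, if $(x, s) \leq_\alpha (y, t)$ then $W_\alpha(x, s)$ embeds in $W_\alpha(y, t)$, preserving colors.

Conversely, suppose $|s| = |t|$ and a nonempty final segment of $W_\alpha(x, s)$ embeds in some $W_{\alpha'}(y, t)$. Looking at the colors of length $|s|$, we get $T_x(s) \subseteq T_y(t)$. Each summand $W_\beta(x, s^\frown n)$ of this segment has bounded image, so it has a final segment that is mapped into a single summand $W_{\beta'}(y, t^\frown m)$. By induction $(x, s) \leq_\alpha (y, t)$.

Thus $x \mapsto W_{\alpha_0}(x, \emptyset)$ reduces $R$ to colored embeddability. Let $\cL$ be the class of well-orders of type less than $\omega^{\alpha_0 + 2}$. Every embedding of a member of $\cL$ is an $\cL$-embedding, so we have reduced $R$ to the colored version of $\emb$. It is proved in \cite{IMMW2} that for ccs $\cL \neq \Lin$ the colored version is Borel reducible to $\emb$.
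\end{proof}

\subsection{The relation $E$}
By a \emph{tree} we mean a nonempty subtree of $\N^{<\N}$. We identify a node other than the root with the edge joining it to its parent. Let $\Gamma$ be the group, under symmetric difference, of all sets of edges that are finite on every level. As a product of countably infinite discrete groups, $\Gamma$ is a Polish group that we may identify computably with Baire space. For $\gamma \in \Gamma$, let $\partial\gamma$ be the set of nodes that meet an odd number of edges of $\gamma$.

Code each tree $T$ by an element of $2^\N$, and let $\delta_T \subseteq 2^{<\N}$ be the set of finite initial segments of the code. Let $G$ be the compact group of all subsets of $\N^{<\N} \times 2^{<\N}$, with symmetric difference written as $+$. Put
\[
\pi_T(\gamma) = \partial(\gamma \cap T) \times \delta_T, \qquad c_T = \{\emptyset\} \times \delta_T.
\]
Each $\pi_T: \Gamma \rightarrow G$ is a continuous homomorphism. Let $H$ be the subgroup of $G$ generated by the ranges of all the $\pi_T$. It is analytic. We define $x \mathrel{E} y$ if $x + y \in H$.

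\begin{prop}\label{root}
If $T$ is ill-founded, then $c_T$ is in the range of $\pi_T$. If $T$ is well-founded, then $c_T \notin H$.
\end{prop}

\begin{proof}
If $\gamma$ is the set of edges of a branch of $T$, then $\pi_T(\gamma) = c_T$. Conversely, suppose $c_T = \pi_T(\gamma) + \sum_{i < n} \pi_{T_i}(\gamma_i)$ with every $T_i$ different from $T$. Evaluating at a member of $\delta_T$ that lies in no $\delta_{T_i}$, we get $\partial(\gamma \cap T) = \{\emptyset\}$. So the root meets an edge of $\gamma \cap T$. Every other node meets an even number of these edges, so whenever one leads into a node, another leads on to a child. This yields a branch of $T$.
\end{proof}

\section{Replacing generic embeddings and proving incompleteness}

Throughout this section $\cL$ is a Borel intermediate class, and $p$ is as in Proposition \ref{borel}. For $X \in \LO$, let $X^\dagger$ denote the double hyperjump of $X \oplus p$. Our main technical result is the following.

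\begin{thm}\label{amalg}
Suppose that $X, Z \in \LO$, that $X \bi Z$, and that $w$ computes $X^\dagger$ and $Z^\dagger$. Suppose there are $Y \in \LO$, $\cL$-embeddings $f: X \rightarrow Y$ and $g: Y \rightarrow Z$, and $w$-generic reals $r, r'$, such that $w \oplus r$ computes $(Y, f)$ and $w \oplus r'$ computes $(Y, g)$. Then there is an $\cL$-embedding of $X$ into $Z$ in $\mathrm{HYP}(w)$.
\end{thm}

Fix $X, Y, Z$, and $w$ as in the theorem. Call an object \emph{effective} if it belongs to $\mathrm{HYP}(w)$. We will rebuild $g \circ f$ effectively, one piece at a time. Away from a countable set of cuts this needs only facts about $X$ alone or $Z$ alone. The remaining cuts are handled by induction on Cantor--Bendixson rank.

\subsection{Regular and singular cuts}
Call a closed interval of $X$ \emph{common} if it has a convex copy in $Z$, and likewise for closed intervals of $Z$. Closed subintervals of common intervals are common. A cut of either order is \emph{regular} if it is inside a common interval, and \emph{singular} otherwise. In particular the two improper cuts are singular.

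The singular cuts of $X$ form a closed set, which is $\Delta^1_1(w)$ by (E4). This set is countable. For if $e: X \rightarrow Z$ is an $\cL$-embedding, then any cut that splits a $\sim_e$-class is regular, and the other cuts correspond to cuts of the scattered order $\ind(e)$. By (E2), every singular cut of $X$ is effective. Since $Z \emb X$, the same holds for $Z$.

\begin{lem}\label{oracle}
Let $I$ be an effective interval of $X$ with at least one endpoint, and let $J$ be a closed interval of $Z$. Suppose that $J$ is common, or that $I$ is closed and common. If there is a marked embedding of $I$ into $J$ of type $(K_1, K_2) \in \cL \times \cL$, then there is an effective one of type $\preceq (K_1, K_2)$.
\end{lem}

\begin{proof}
Call a marked embedding of type $\preceq (K_1, K_2)$ a \emph{solution}. The condition on the type is $\Delta^1_1(p)$, and it passes to restrictions to subintervals.

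If $I$ is closed and common, use (E4) to identify it effectively with a closed interval of $Z$. The solutions then form a nonempty $\Sigma^1_1(Z, p)$ set, and (E2) applies.

If $J$ is common, identify it effectively with a closed interval of $X$. By symmetry, suppose $I$ has a least point $a$. Let $D$ be the set of $a' \geq a$ for which there is a solution $[a, a'] \rightarrow J$. Then $D$ is a $\Sigma^1_1(X, p)$ interval containing $I$. Either $I \subseteq [a, a']$ for some $a' \in D$, or $I = D$. In both cases $I$ is contained in an interval that is computable from $\mathcal{O}^{X \oplus p}$ and admits a solution. By (E2) it admits one computable from $X^\dagger$, which we restrict to $I$.
\end{proof}

The next lemma deals with embeddings that are convex near a singular cut. Its second half is the one-sided form of the condensation argument in \cite{EG}. It is related to the bounds in \cite{GM} on the Scott rank of an order in terms of its initial segments.

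\begin{lem}\label{tails}
Let $t$ and $s$ be effective cuts of $X$ and $Z$, where $t$ has no greatest element. Suppose that $h$ is an isomorphism of $t_{\geq a}$ onto $s_{\geq h(a)}$, where $a \in t$. Then for some $a_0 \in t_{\geq a}$ there is an effective isomorphism of $t_{\geq a_0}$ onto an initial segment of $s_{\geq h(a_0)}$.
\end{lem}

\begin{proof}
All points of $X$ in this proof belong to $t_{\geq a}$. Say that $[x, y]$ \emph{fits in} $[x, z)$ if it is isomorphic to an initial segment of $[x, z)$. Call $x$ \emph{capped} if there is $z$ such that every $[x, y]$ fits in $[x, z)$. By (E4) these relations are effective, and by (E1) the sequences of isomorphisms below can be chosen effectively.

Suppose first that the capped points are cofinal in $t$. Choose an effective cofinal sequence $a_0 < a_1 < \ldots$ such that every $[a_n, y]$ fits in $B_n = [a_n, a_{n+1})$. Let $\varphi_n$ be an isomorphism of $B_n \cup B_{n+1}$ onto an initial segment of $B_n$, and put $\psi_n = \varphi_0 \circ \cdots \circ \varphi_n$. Then $\psi_{n+1}[B_{n+1}]$ is an initial segment of $\psi_n[B_{n+1}]$, which immediately follows $\psi_n[B_n]$. Hence $\bigcup_n \psi_n \res B_n$ maps $t_{\geq a_0}$ isomorphically onto an initial segment of $B_0$. Now compose with an effective isomorphism of $[a_0, a_1]$ onto $[h(a_0), h(a_1)]$.

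Otherwise fix a point $a_0$ that is not capped. Extend it to an effective cofinal sequence $a_0 < a_1 < \ldots$ such that $[a_0, a_{n+1}]$ does not fit in $[a_0, a_n)$. Let $U_n$ be the set of $y \geq a_0$ such that $[a_0, y]$ has no initial segment isomorphic to $[a_0, a_n]$. Let $V_n$ be the set of $c \in s_{\geq h(a_0)}$ such that $[h(a_0), c]$ has no such initial segment. We have $U_n \subseteq [a_0, a_n) \subseteq U_{n+1}$, so the $U_n$ increase and exhaust $t_{\geq a_0}$.

Choose isomorphisms $\varphi_n$ of $[a_0, a_n]$ onto initial segments of $s_{\geq h(a_0)}$. Let $m \leq n$. From the definitions, $y \in U_m$ if and only if $\varphi_n(y) \in V_m$. Since $a_n \notin U_m$, the range of $\varphi_n$ contains $V_m$, and so $\varphi_n[U_m] = V_m$. Thus the map that agrees with $\varphi_n$ on $U_n \setminus U_{n-1}$ for each $n \geq 1$ is as required. (Note that $U_0$ is empty.)
\end{proof}

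\subsection{Routes}
Let $\cF$ be the set of $\cL$-embeddings $f: X \rightarrow Y$ such that $(Y, f)$ is computable from $w \oplus r$ for some $w$-generic $r$. Define $\cG_0$ in the same way for embeddings $Y \rightarrow Z$. Let $\cG$ be the set of $\cL$-embeddings from intervals of $Y$ into $Z$ whose domain can be split into finitely many intervals, on each of which the embedding agrees with a member of $\cG_0$. All three sets are $\Sigma^1_1(w, Y)$.

A \emph{route} is a pair $(f, g) \in \cF \times \cG$. Given a route, we always write $h$ for $g \circ f$. Its domain is an interval of $X$. For an interval $I$ contained in this domain, put
\[
\tau(I) = (\ind(f \res I), \ind(g \res B)),
\]
where $B$ is the convex hull of $f[I]$. Then $\tau(I) \in \cL \times \cL$. Using $\sim_f$ and the pullback of $\sim_g$, we can view $h \res I$ as a marked embedding of type $\preceq \tau(I)$.

A \emph{substitute} on $I$ is an effective marked embedding of $I$ of type $\lesssim \tau(I)$. If $I$ is the union of consecutive intervals $I_1, I_2$ sharing at most one point, then $\tau(I_1) + \tau(I_2) \lesssim \tau(I)$. Hence a concatenation of finitely many substitutes is a substitute.

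Call a singular cut $s$ of $Z$ \emph{resolved on the left} if the following holds. Whenever $t$ is a singular cut of $X$ with no greatest element, and $(f, g)$ is a route for which $h$ maps a nonempty final segment of $t$ onto a cofinal subset of $s$, there is a substitute $t_{\geq a} \rightarrow s_{\geq h(a)}$ for every sufficiently large $a \in t$. \emph{Resolved on the right} is defined symmetrically, and \emph{resolved} means both.

\begin{lem}\label{patch}
Fix a route.
\begin{itemize}
\item[1.] Let $t$ be a singular cut of $X$ such that $h$ is defined on a nonempty final segment of $t$. Let $s$ be the least cut containing $h[t]$, and let $s' \supseteq s$ be a cut. Suppose that either $s$ is singular and resolved, or $s$ is regular and $s' \neq s$. Then for all sufficiently large $a \in t$ there is a substitute $t_{\geq a} \rightarrow s'_{\geq h(a)}$. The mirror image of this statement also holds.

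\item[2.] Let $a \leq a'$ lie in the domain of $h$, and suppose every singular cut inside $[h(a), h(a')]$ is resolved. Then there is a substitute $[a, a'] \rightarrow [h(a), h(a')]$.
\end{itemize}
\end{lem}

\begin{proof}
For (1.), if $t$ has a greatest element $a$, use $h \res \{a\}$. Otherwise the case of singular $s$ is the definition of resolved. If $s$ is regular, choose $c \in s' \setminus s$ such that $[h(a), c]$ is common for all large $a \in t$, and apply Lemma \ref{oracle}.

For (2.), call a closed interval $[a_1, a_2] \subseteq [a, a']$ \emph{good} if there is a substitute $[a_1, a_2] \rightarrow [h(a_1), h(a_2)]$. Singletons are good, and if $[a_1, a_2]$ and $[a_2, a_3]$ are good, so is $[a_1, a_3]$. We claim that if $t$ is a cut inside $[a, a']$, then every sufficiently small $[a_1, a_2]$ with $t$ inside it is good.

Let $s^-$ be the least cut containing $h[t]$, and let $s^+$ be the greatest cut disjoint from $h[X \setminus t]$. Then $s^- \subseteq s^+$, and both are inside $[h(a), h(a')]$. If $t$ is regular, or if $s^- = s^+$ is regular, the claim follows from Lemma \ref{oracle}. So suppose $t$ is singular and $s^- = s^+$ is singular. Then (1.) gives substitutes on the two sides of $t$ with ranges on the two sides of $s^-$, and we concatenate them.

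Finally, suppose $t$ is singular and there is $c \in s^+ \setminus s^-$. By (1.) we get a substitute on the left of $t$ with values at most $c$, and one on the right with values at least $c$. The first does not take the value $c$, since either its domain has no greatest element or it is a restriction of $h$. So again we may concatenate. This proves the claim.

Now suppose $[a, a']$ is not good. Let $t$ be the set of $x$ such that $[a, y]$ is good whenever $a \leq y \leq x$. This is a cut inside $[a, a']$, and there are points $a_2 \notin t$ arbitrarily close to it with $[a, a_2]$ not good. By the claim we can choose such an $a_2$, and $a_1 \in t_{\geq a}$, with $[a_1, a_2]$ good. But $[a, a_1]$ is good, a contradiction.
\end{proof}

We come to the main step. Near a singular cut there are, roughly, two possibilities. Either $g$ is as low as it can be infinitely often, and then we can do without knowing $g$. Or $g$ always has room below it, and then we can use this room to do without knowing $f$.

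\begin{lem}\label{resolved}
Every singular cut of $Z$ is resolved.
\end{lem}

\begin{proof}
We argue by induction on the Cantor--Bendixson rank of $s$ in the countable compact set of singular cuts. By symmetry it is enough to resolve $s$ on the left. Fix $t$ and $(f, g)$ as in the definition, and let $u$ be the least cut of $Y$ containing $f[t]$. On a final segment of $u$ the map $g$ agrees with a member of $\cG_0$, so we may assume $g \in \cG_0$. Then $u = g^{-1}[s]$.

Every sufficiently large $a_0 \in t$ has the following properties.
\begin{itemize}
\item[a.)] Every singular cut $s' \subsetneq s$ containing $h(a_0)$ has smaller rank than $s$, and so is resolved.
\item[b.)] Each of $K_1 = \ind(f \res t_{\geq a_0})$ and $K_2 = \ind(g \res u_{\geq f(a_0)})$ is either $1$ or recurrent.
\end{itemize}
Fix such an $a_0$. From now on the letters $a$, $b$, and $c$ range over $t_{\geq a_0}$, $u_{\geq f(a_0)}$, and $s_{\geq h(a_0)}$, respectively. It suffices to find a substitute $t_{\geq a} \rightarrow s_{\geq h(a)}$ for some $a$, since Lemma \ref{patch}(2) supplies one on $[a_0, a]$.

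If $K_1 = K_2 = 1$, then $h$ maps $t_{\geq a_0}$ isomorphically onto $s_{\geq h(a_0)}$, and Lemma \ref{tails} applies. So assume otherwise. If $K_i$ is recurrent, let $\cI_i$ be the class of orders that embed in closed intervals of $K_i$. If $K_i = 1$, let $\cI_i$ be the class of finite orders. Each $\cI_i$ is a downward closed subclass of $\cL$, so it is $\Delta^1_1(p)$. It is also closed under finite sums, and hence under $\lesssim$.

For $a < a'$ and $c \leq c'$, write $(a, c) \Rightarrow (a', c')$ if there is an effective marked embedding $[a, a'] \rightarrow [c, c']$ with type in $\cI_1 \times \cI_2$. This relation is $\Pi^1_1(w)$ and transitive, and it is preserved when we shrink $[a, a']$ or enlarge $[c, c']$. A \emph{path} is a sequence
\[
(a_1, c_1) \Rightarrow (a_2, c_2) \Rightarrow \ldots
\]
such that $c_1 = h(a_1)$ and the $a_n$ are cofinal in $t$.

It is enough to find an effective path. For then by (E1) we can choose witnesses effectively, and concatenate them to get a marked embedding $t_{\geq a_1} \rightarrow s_{\geq h(a_1)}$. The $i$th coordinate of its type is an $\N$-sum of members of $\cI_i$. If both $K_i$ are recurrent, these sums embed in all of their nonempty final segments, and we have a substitute. If $K_1 = 1$, replace the second condensation by the common refinement of the two, and the first by the condensation with one class. On each piece this makes only finitely many new divisions, so the second quotient is still an $\N$-sum of members of $\cI_2$, and again we have a substitute. The case $K_2 = 1$ is the same.

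In fact it is enough to find a path in $\mathrm{HYP}(w \oplus r)$ for some $w$-generic $r$. For by (E1), the set of $r$ for which $\mathrm{HYP}(w \oplus r)$ contains a path with a given first term is $\Pi^1_1(w)$. If it has a $w$-generic member, then it has an effective one.

We will find paths by the following consequence of (E1). Suppose $Q$ is a $\Pi^1_1(w \oplus r)$ relation between pairs whose first coordinates are in $t$. Suppose that every pair reachable from a given one by finitely many $Q$-steps has $Q$-successors with arbitrarily large first coordinate. Then $\mathrm{HYP}(w \oplus r)$ contains a $Q$-sequence from the given pair whose first coordinates are cofinal in $t$. To get it, use uniformization to select an $n$th step that passes the $n$th element of $t$.

We need two more relations. Write $[a, a'] \rightarrow_1 [b, b']$ if some $f' \in \cF$ maps $[a, a']$ into $[b, b']$ with $\ind(f' \res [a, a']) \in \cI_1$. Write $[b, b'] \rightarrow_2 [c, c']$ if some $g' \in \cG$ with domain $[b, b']$ and index in $\cI_2$ has its range in $[c, c']$. Both relations are $\Sigma^1_1(w, Y)$. The restrictions of $f$ and $g$ to closed intervals are witnesses for them. By (a.) and Lemma \ref{patch}(2), applied to the route $(f', g')$, we have for $a < a'$:
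\begin{equation}\label{compose}
\text{if } [a, a'] \rightarrow_1 [b, b'] \rightarrow_2 [c, c'], \text{ then } (a, c) \Rightarrow (a', c').
\end{equation}

Let $W_0$ be the set of $(a, c)$ for which there is a single $c'$ such that $(a, c) \Rightarrow (a', c')$ for all $a' > a$. Call a cut $v$ of $Y$ with $b \in v \subsetneq u$ \emph{loose from $b$} if there are $b_1 \in v_{\geq b}$ and $b_2 \in u \setminus v$ such that
\[
[b, b_2] \rightarrow_2 [g(b), g(b_1)].
\]
Otherwise call it \emph{tight from $b$}. There are three cases.

\medskip
\emph{Case 1.} There are arbitrarily large $a$ with $(a, h(a)) \in W_0$.

Suppose $(a, c) \in W_0$, as witnessed by $c'$. There are arbitrarily large $a'$ with $h(a') \geq c'$ and $(a', h(a')) \in W_0$. For these $a'$ we have $(a', c') \in W_0$ and $(a, c) \Rightarrow (a', c')$. Since $W_0$ is $\Pi^1_1(w)$, taking $Q$ to be the restriction of $\Rightarrow$ to $W_0$ gives an effective path.

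\medskip
\emph{Case 2.} There is $b^*$ such that every point of $u$ belongs to a cut that is tight from $b^*$.

Let $r$ be a $w$-generic real such that $w \oplus r$ computes $(Y, f)$. Let $R$ be the set of $(a', c')$ such that $f(a') \geq b^*$ and $[b^*, f(a')] \rightarrow_2 [g(b^*), c']$. It is $\Sigma^1_1(w \oplus r)$, because its definition uses only one value of $g$. Let $W$ be the set of $(a, c)$ such that, for some $a^+ > a$, we have $(a, c) \Rightarrow (a', c')$ for all $(a', c') \in R$ with $a' \geq a^+$. Then $W$ is $\Pi^1_1(w \oplus r)$.

Suppose $f(a) \geq b^*$. Clearly $(a, h(a)) \in R$. We claim that also $(a, h(a)) \in W$. Choose a cut $v$ containing $f(a)$ that is tight from $b^*$, and choose $a^+$ with $f(a^+) \notin v$. Let $(a', c') \in R$ with $a' \geq a^+$, and let $g' \in \cG$ witness this. If $b_1 \in v_{\geq b^*}$ and $b_2 \in [b^*, f(a')] \setminus v$, then $g(b_1) < g'(b_2)$, since otherwise $g' \res [b^*, b_2]$ would show that $v$ is loose from $b^*$. So the map on $[f(a), f(a')]$ that agrees with $g$ in $v$ and with $g'$ outside $v$ is an embedding. Its index embeds in a sum of two members of $\cI_2$, so it belongs to $\cG$ and witnesses $[f(a), f(a')] \rightarrow_2 [h(a), c']$. By (\ref{compose}) we get $(a, h(a)) \Rightarrow (a', c')$, which proves the claim.

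It follows that every member of $W$ stands in the relation $\Rightarrow$ to $(a', h(a')) \in W$ for all large $a'$. Taking $Q$ to be the restriction of $\Rightarrow$ to $W$ gives a path in $\mathrm{HYP}(w \oplus r)$.

\medskip
\emph{Case 3.} Neither of the previous cases holds.

Since Case 1 fails, there is $a_1$ with $(a_1, h(a_1)) \notin W_0$. By transitivity and restriction, no pair reachable from this one by $\Rightarrow$ is in $W_0$. Since Case 2 fails, for every $b$ all sufficiently large cuts $v \subsetneq u$ are loose from $b$.

This time let $r$ be a $w$-generic real such that $w \oplus r$ computes $(Y, g)$. Note that $u = g^{-1}[s]$ is in $\mathrm{HYP}(w \oplus r)$. Put $(a, b) \mathrel{Q} (a', b')$ if
\[
(a, g(b)) \Rightarrow (a', g(b')) \quad \text{and not} \quad [a, a'] \rightarrow_1 [b, b'].
\]
This relation is $\Pi^1_1(w \oplus r)$. If $b \leq f(a)$ and $(a, b) \mathrel{Q} (a', b')$, then $b' < f(a')$, since otherwise $f$ would witness $[a, a'] \rightarrow_1 [b, b']$. Hence every pair $(a, b)$ that is $Q$-reachable from $(a_1, f(a_1))$ satisfies both $b \leq f(a)$ and $(a, g(b)) \notin W_0$. Fix such a pair. We must find $Q$-successors for it.

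For $a' > a$, consider the longest segment starting at $b$ in which no copy of $[a, a']$ is completed. That is, let $v(a')$ be the cut consisting of the points of $Y$ below $b$, together with the $b' \geq b$ for which $[a, a'] \rightarrow_1 [b, b']$ fails. Since $b \leq f(a)$, we have $f(a') \notin v(a')$, and so $v(a') \subsetneq u$. These cuts increase with $a'$. They exhaust $u$, for if $b'$ belonged to none of them, then by (\ref{compose}) the point $g(b')$ would witness $(a, g(b)) \in W_0$.

Therefore $v(a')$ is loose from $b$ for all large $a'$. Let $b_1 \in v(a')$ and $b_2 \notin v(a')$ witness this. Then
\[
[a, a'] \rightarrow_1 [b, b_2] \rightarrow_2 [g(b), g(b_1)],
\]
so $(a, g(b)) \Rightarrow (a', g(b_1))$ by (\ref{compose}). Since $b_1 \in v(a')$, we have $(a, b) \mathrel{Q} (a', b_1)$. Thus there is a cofinal $Q$-sequence from $(a_1, f(a_1))$ in $\mathrm{HYP}(w \oplus r)$. Applying $g$ to its second coordinates gives a path.
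\end{proof}

\begin{proof}[Proof of Theorem \ref{amalg}]
The given $f$ and $g$ form a route, with $h$ defined on all of $X$. By Lemma \ref{resolved}, we may apply Lemma \ref{patch}(1) with $t = X$ and $s' = Z$. This gives a substitute $X_{\geq a'} \rightarrow Z_{\geq h(a')}$ for all large $a'$. Symmetrically there is a substitute $X_{\leq a} \rightarrow Z_{\leq h(a)}$ for all small $a$. Choose such points with $a \leq a'$, and join the two substitutes by Lemma \ref{patch}(2). The result is an effective marked embedding of $X$ into $Z$ of type $\lesssim (\ind(f), \ind(g))$. Both coordinates of its type are in $\cL$, so by the ccs property it is an $\cL$-embedding.
\end{proof}

\subsection{Incompleteness}
We now apply Theorem \ref{amalg} to the relation $E$ from Section 3.

\begin{thm}\label{main}
Suppose that $\cL$ is a Borel intermediate class. Then there is no Baire measurable reduction of $E$ to $\bi$.
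\end{thm}

\begin{proof}
Suppose $F: G \rightarrow \LO$ is such a reduction. The hyperjump of a continuous function on a $G_\delta$ set is Baire measurable, because coanalytic sets have the Baire property. Applying this twice, we find a dense $G_\delta$ set $C \subseteq G$ on which both $x \mapsto F(x)$ and $x \mapsto F(x)^\dagger$ are continuous.

Given a tree $T$, a point $x \in G$, and a real $w$, call $(T, x, w)$ \emph{suitable} if the following hold for both $x' = x$ and $x' = x + c_T$.
\begin{itemize}
\item[i.)] $x' \in C$, and $w$ computes $F(x')^\dagger$.
\item[ii.)] For comeager many $\gamma \in \Gamma$, the point $y = x' + \pi_T(\gamma)$ belongs to $C$, and $w \oplus \gamma$ computes $F(y)$ together with $\cL$-embeddings in both directions between $F(x')$ and $F(y)$.
\end{itemize}
Since $\cL$ is Borel and category quantifiers preserve Borel sets, the set of suitable triples is Borel.

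Every tree $T$ appears in a suitable triple. Indeed, by the Kuratowski--Ulam theorem we can choose $x$ so that, for both values of $x'$, we have $x' \in C$ and $x' + \pi_T(\gamma) \in C$ for comeager many $\gamma$. For these $\gamma$ the embeddings required in (ii.) exist, because $\pi_T(\gamma) \in H$. By the Jankov--von Neumann theorem they can be chosen as Baire measurable functions of $\gamma$. So the data in (ii.) depend continuously on $\gamma$ on a comeager set. Take $w$ to compute codes for these continuous functions, as well as the two reals in (i.).

Let $A$ be the set of trees $T$ that appear in a suitable triple $(T, x, w)$ for which $\mathrm{HYP}(w)$ does not contain a pair of embeddings witnessing $F(x) \bi F(x + c_T)$. By (E1), $A$ is analytic. If $T$ is well-founded, then $c_T \notin H$ by Proposition \ref{root}, so there is no such pair at all, and $T \in A$. The set of well-founded trees is not analytic. Hence $A$ contains an ill-founded tree $T$.

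Let $x$ and $w$ witness $T \in A$, and put $z = x + c_T$. By Proposition \ref{root} there is $\gamma_0$ with $\pi_T(\gamma_0) = c_T$. In particular $F(x) \bi F(z)$. Translation by $\gamma_0$ is a homeomorphism of $\Gamma$. So we can choose $\gamma$ such that $\gamma$ and $\gamma + \gamma_0$ are both $w$-generic, the first satisfies (ii.) for $x$, and the second satisfies (ii.) for $z$. Let
\[
y = x + \pi_T(\gamma) = z + \pi_T(\gamma + \gamma_0).
\]
Then $w \oplus \gamma$ computes $F(y)$ and $\cL$-embeddings in both directions between $F(x)$ and $F(y)$. Likewise $w \oplus (\gamma + \gamma_0)$ computes $F(y)$ and $\cL$-embeddings in both directions between $F(z)$ and $F(y)$. Applying Theorem \ref{amalg} once in each direction, we find that $\mathrm{HYP}(w)$ contains $\cL$-embeddings $F(x) \rightarrow F(z)$ and $F(z) \rightarrow F(x)$. This contradicts the choice of $x$ and $w$.
\end{proof}

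Together with Proposition \ref{borel}, this proves the theorem stated in the introduction. The symmetrization of a complete analytic quasi-order is a complete analytic equivalence relation \cite{LR}. Adding the two extreme cases recalled in the introduction, we obtain the following.

\begin{cor}
Suppose that $\cL$ is any ccs class of countable linear orders. Then on $\LO$ the relation $\bi$ is not a complete analytic equivalence relation, and $\emb$ is not a complete analytic quasi-order. \qed
\end{cor}

\section{Open problems}

When $\cL$ is not Borel, we have ruled out completeness by showing that $\bi$ is not analytic. This does not tell us which analytic relations reduce to it. The proof of Proposition \ref{cofinal} shows that all Borel equivalence relations do when $\cL$ is the class of well-orders or of scattered orders. The proof of Theorem \ref{main} uses the Borelness of $\cL$ both to select embeddings and to keep the set $A$ analytic.

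\medskip
\underline{Problem 1}. Let $\cL$ be the class of well-orders, or the class of scattered orders. Is $E$ Borel reducible to $\bi$?
\medskip

In Proposition \ref{cofinal}, the class $\cL$ depends on the relation being reduced. We do not know if this dependence is necessary.

\medskip
\underline{Problem 2}. Given a Borel intermediate class $\cL$, is there a Borel equivalence relation that is not Borel reducible to $\bi$?
\medskip

Convex embeddability of countable orders reduces to the subarc relation on proper arcs \cite{IMMW1}. Our argument relies on the singular cuts being countable, and we know of no counterpart to this for wild arcs.

\medskip
\underline{Problem 3}. Is the subarc relation a complete analytic quasi-order?

\end{document}
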